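\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}

\title{\bf Contact processes on groups:\\ Almost sure growth and coalescence of infinite clusters}
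\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the contact process $(\eta_t)_{t\geq0}$ on an arbitrary countable group, allowing asymmetric and long-range infection rates. Let $r=\lim\frac1t\log\E|\eta_t|$ be the growth rate of its expected size. We prove a Kesten--Stigum theorem:
\[
\lim_{t\to\infty}\frac1t\log|\eta_t|=r\qquad\text{and}\qquad\inf_{t\geq0}e^{-rt}|\eta_t|>0
\]
almost surely on survival. Under an irreducibility assumption, we show that on nonamenable groups $|\eta_t|/\E|\eta_t|$ is tight in $(0,\infty)$ given survival, and that on every group $r$ has an exact pathwise meaning: a surviving process has $r=0$ \emph{if and only if} any two surviving infections $\eta^A$, $\eta^B$ satisfy
\[
\frac{|\eta^A_t\cap\eta^B_t|}{|\eta^A_t\cup\eta^B_t|}\longrightarrow1
\]
in probability along a set of times of density one. This gives a sharp form of the uniqueness of the infinite cluster asked for by Swart (2009). Finally, we show that $r$ decreases at a strictly positive rate in the recovery rate wherever $r>0$, which answers the supercritical case of another of his questions.
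\end{abstract}

\section{Introduction}\label{sec:intro}

The contact process is well understood on $\Z^d$ and on regular trees, by arguments that rely on renormalization in the first case and on the absence of cycles in the second; see \cite{Liggett}. Swart \cite{Swart} began the study of the process on \emph{all} countable groups. His theory is organized around a single number, the exponential growth rate of the expected number of infected sites. An expectation can be dominated by rare events, and so may say little about a typical realization. The purpose of this paper is to determine what the growth rate says about the sample paths, on every group.

\medskip

Let $\Lambda$ be a countably infinite group with identity $o$. Let $\delta\geq0$, and let $a(i,j)\geq0$ satisfy
\[
a(ki,kj)=a(i,j),\qquad a(i,i)=0,\qquad 0<|a|:=\sum_ja(o,j)<\infty .
\]
Note that $\sum_ia(i,o)=|a|$ also. In the \textbf{contact process}, each infected site $i$ infects each site $j$ at rate $a(i,j)$ and recovers at rate $\delta$. We use the usual graphical construction, in which arrows from $i$ to $j$ and recovery marks at $i$ arrive according to independent Poisson processes with these rates. We write $(i,s)\leadsto(j,t)$, and call $(j,t)$ a \textbf{descendant} of $(i,s)$, if there is a path from $(i,s)$ to $(j,t)$ that runs forward in time, may follow arrows, and avoids recovery marks. For each finite $A\subseteq\Lambda$ we set
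\[
\eta^A_t=\{j:(i,0)\leadsto(j,t)\text{ for some }i\in A\}\qquad\text{and}\qquad N^A_t=|\eta^A_t|.
\]
All initial states are thus coupled, and $\eta_t^{A\cup B}=\eta^A_t\cup\eta^B_t$. Let $S_A$ be the event that $\eta^A_t\neq\emptyset$ for all $t$, and write $\theta(A)=\P(S_A)$ and $m(t,A)=\E N^A_t$. We omit $A$ when $A=\{o\}$, and say that the process \textbf{survives} if $\theta>0$. The Markov property gives
\begin{equation}\label{eq:basic}
e^{-\delta s}m(t)\leq m(t+s)\leq m(t)m(s)\leq e^{|a|s}m(t)
\end{equation}
for all $s,t\geq0$, so Fekete's lemma lets us define the \textbf{growth rate}
\begin{equation}\label{eq:r}
r=\lim_{t\to\infty}\frac1t\log m(t)=\inf_{t>0}\frac1t\log m(t).
\end{equation}
Clearly $r\geq0$ if the process survives. Some of our results use the irreducibility condition
\begin{equation}\label{eq:CA}\tag{I}
\text{any two sites can be reached from a common site by steps $i\to j$ with $a(i,j)>0$.}
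\end{equation}
This is one half of the stronger of the two irreducibility conditions in \cite{Swart}. It holds for the nearest-neighbor process on any Cayley graph.

\medskip

\textbf{Notation:} A \emph{translate} of $F\subseteq\Lambda$ is a set $iF$ with $i\in\Lambda$. We write $\cF_t$ for the $\sigma$-algebra generated by the arrows and marks in the time interval $[0,t]$, and put $I(t)=\int_0^tm(s)\dd s$. The density of a measurable set $\cT\subseteq[0,\infty)$ is the limit of $T^{-1}\operatorname{Leb}(\cT\cap[0,T])$. A bounded measurable function $f\geq0$ \emph{tends to zero in density} if $T^{-1}\int_0^Tf\to0$. By the Koopman--von Neumann lemma, this holds if and only if $f(t)\to0$ along some set of density one.

\subsection{Almost sure growth}

Swart \cite[Theorem 1.2(d)]{Swart} proved that $r>0$ implies survival. Our first theorem shows that a surviving process really does grow at rate $r$, and never falls behind $e^{rt}$ by more than a random constant. It needs no irreducibility.

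\begin{theorem}[Kesten--Stigum theorem]\label{thm:KS}
Consider any surviving contact process on $\Lambda$, and let $A$ be finite and nonempty. Almost surely on $S_A$,
\[
\lim_{t\to\infty}\frac1t\log N^A_t=r\qquad\text{and}\qquad\inf_{t\geq0}e^{-rt}N_t^A>0.
\]
\end{theorem}

The model for this statement is the theorem of Kesten and Stigum \cite{KS} on branching processes. Hutchcroft \cite[Section 4]{Hutchcroft} proved the corresponding result for intrinsic balls in supercritical Bernoulli percolation. We use his method, which is to apply a stopping argument at times when the subexponential factor $e^{-rt}m(t)$ is nearly at a running maximum.

On nonamenable groups we can compare the size of the process with its mean up to constants at every time, without knowing how that factor behaves.

\begin{theorem}[The mean is typical on nonamenable groups]\label{thm:tight}
Suppose that $\Lambda$ is nonamenable, that \eqref{eq:CA} holds, and that the process survives. Then $\sup_t\E[N_t^2]/m(t)^2<\infty$, and for each $\eps>0$ there exists $c>0$ such that
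\[
\P\bigl(c\,m(t)\leq N_t\leq c^{-1}m(t)\bigm|S\bigr)\geq1-\eps\qquad\text{for every }t\geq0.
\]
\end{theorem}

The proof includes a short new derivation of Swart's theorem \cite[Theorem 1.2(f)]{Swart} that $r>0$ in this setting.

\subsection{Coalescence of infinite clusters}

In undirected percolation, two clusters are either equal or disjoint. The infected sets $\eta^A_t$ and $\eta^B_t$ can overlap partially, so there are several things that uniqueness of the infinite cluster might mean. Grimmett and Hiemer \cite{GH} proved a weak form for oriented percolation on $\Z^d$, and Wu and Zhang \cite{WZ} proved a stronger form in one spatial dimension. Swart describes the general problem as the starting point of his work, and asks for some version of uniqueness under the sole assumption that $r=0$ \cite[Section 1.5, Problem 5]{Swart}.

Our main result identifies the version of uniqueness that is \emph{equivalent} to $r=0$. It says that two surviving infections do much more than meet: they share almost all of their sites.

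\begin{theorem}[The coalescence criterion]\label{thm:main}
Suppose that \eqref{eq:CA} holds and that the process survives. The following are equivalent.
\begin{enumerate}
\item[(i)] $r=0$.
\item[(ii)] There is a set $\cT\subseteq[0,\infty)$ of density one such that, for all finite nonempty $A,B\subseteq\Lambda$,
\[
\frac{|\eta^A_t\cap\eta^B_t|}{|\eta^A_t\cup\eta^B_t|}\longrightarrow1
\]
in probability under $\P(\,\cdot\mid S_A\cap S_B)$ as $t\to\infty$ in $\cT$.
\end{enumerate}
\end{theorem}

This resembles the entropy criterion for random walks on groups \cite{KV}. There, the entropy vanishes if and only if the \emph{distributions} of walks started from different points asymptotically merge. Here $r$ takes the place of the entropy, and it is the random sets themselves that merge.

Say that a space-time point \textbf{percolates} if it has descendants at all later times.

\begin{corollary}\label{cor:unique}
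Suppose that \eqref{eq:CA} holds and that $r=0$. Almost surely, every finite collection of percolating points has a common descendant that percolates.
\end{corollary}

\begin{remark}
If $\Lambda$ is finitely generated with subexponential growth and $\sum_ja(o,j)e^{\eps|j|}<\infty$ for some $\eps>0$, where $|j|$ is word length, then $r\leq0$ by \cite[Theorem 1.2(e)]{Swart}. So every surviving nearest-neighbor process on such a group, for instance on the Grigorchuk group, satisfies (ii).
\end{remark}

\begin{remark}
The hypothesis $r=0$ concerns expectations, and so naturally gives information about the size-biased law of $\eta_t$. Swart points out the difficulty of passing from this law to the law conditioned on survival. We avoid it by working with quantiles of $N_t$, and showing that a failure of coalescence makes a fixed quantile double at a positive rate.
\end{remark}

\subsection{Dependence on the recovery rate}

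Fix $a$ and regard $r=r(\delta)$ as a function of $\delta$. It is nonincreasing and $1$-Lipschitz \cite[Theorem 1.2(b)]{Swart}. Swart asks for a proof that $\partial r/\partial\delta<0$ wherever $r\neq0$ \cite[Section 1.5, Problem 2]{Swart}. The case $r<0$ was treated by Sturm and Swart \cite{SS}. Our last theorem treats the case $r>0$.

\begin{theorem}[Strict monotonicity]\label{thm:strict}
If $0\leq\delta_1<\delta_2$ and $r(\delta_2)\geq\rho>0$, then
\[
r(\delta_1)-r(\delta_2)\geq\frac{\rho\,e^{-8|a|/\rho}}{16|a|}\,(\delta_2-\delta_1).
\]
\end{theorem}

Thus all Dini derivatives of $r$ are strictly negative on $\{r>0\}$. We do not claim that $r$ is differentiable at every such point. We also do not address the further part of Swart's Problem 2 that concerns the critical point on nonamenable groups.

\section{Variance and translates}\label{sec:prelim}

This section contains two lemmas that are used throughout. The first bounds the variance of $N^A_t$ in terms of first moments.

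Let $G$ be the generator of the process on finite sets, and write $m_s=m(s,\cdot)$. Then $Gm_s=b_s-d_s$, where
\begin{align*}
b_s(A)&=\sum_{i\in A,\,j\notin A}a(i,j)\bigl[m_s(A\cup\{j\})-m_s(A)\bigr],\\
d_s(A)&=\delta\sum_{i\in A}\bigl[m_s(A)-m_s(A\setminus\{i\})\bigr]
\end{align*}
are both nonnegative. We need two standard facts, which are verified in this setting in \cite[Sections 2.2 and 2.3]{Swart} for functions $f(A)$ bounded by a polynomial in $|A|$. First, the function $f_s(A)=\E f(\eta^A_s)$ satisfies Kolmogorov's equations $\partial_sf_s(A)=Gf_s(A)=\E[Gf(\eta^A_s)]$. Second, we have the variance formula
\begin{equation}\label{eq:cov}
\Var f(\eta^A_t)=\int_0^t\E\bigl[\Gamma f_s(\eta^A_{t-s})\bigr]\dd s,
\end{equation}
where $\Gamma f(A)=G(f^2)(A)-2f(A)Gf(A)$ is the sum, over all jumps out of $A$, of the rate of the jump times the square of the resulting change in $f$. Swart used this formula to prove that $r>0$ implies survival.

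\begin{lemma}\label{lem:var}
For every finite $A$ and $t\geq0$ we have $\Var N^A_t\leq(|a|+\delta)\,m(t,A)\,I(t)$.
\end{lemma}

\begin{proof}
Let $D_{y,s}=\{i:(i,0)\leadsto(y,s)\}$, so that
\begin{equation}\label{eq:cover}
m_s(A)=\sum_y\P(D_{y,s}\cap A\neq\emptyset).
\end{equation}
Adding or removing one site changes $m_s(A)$ by at most $m(s)$. Hence $\Gamma m_s\leq m(s)(b_s+d_s)$. Next,
\[
d_s(A)=\delta\sum_y\P(|D_{y,s}\cap A|=1)\leq\delta\,m_s(A).
\]
The function $f(A)=|A|$ satisfies $Gf\leq(|a|-\delta)f$, so Kolmogorov's equations give $Gm_s\leq(|a|-\delta)m_s$. Therefore
\[
b_s+d_s=Gm_s+2d_s\leq(|a|+\delta)m_s .
\]
Since $\E\,m_s(\eta^A_{t-s})=m(t,A)$, the claim follows from \eqref{eq:cov}.
\end{proof}

By L\'evy's zero-one law, $\theta(\eta^A_u)\to\one(S_A)$ almost surely as $u\to\infty$. In particular, if the process survives then
\begin{equation}\label{eq:sup}
\sup\{\theta(F):F\text{ finite}\}=1.
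\end{equation}
The second lemma says that a surviving process contains a copy of any given finite set.

\begin{lemma}\label{lem:translate}
Suppose that \eqref{eq:CA} holds, and let $A$ and $F$ be finite and nonempty. Then
\[
\lim_{u\to\infty}\P\bigl(\eta^A_u\text{ is nonempty and contains no translate of }F\bigr)=0.
\]
Consequently, the probability that $\eta^A_u$ contains a translate of $F$ tends to $\theta(A)$.
\end{lemma}

\begin{proof}
We first check that $N^A_u\to\infty$ almost surely on $S_A$. If $\delta>0$, this follows from $\theta(\eta^A_u)\to1$ and the bound $\theta(C)\leq1-(\delta/(\delta+|a|))^{|C|}$. If $\delta=0$, then every site reachable from $A$ is eventually infected and stays infected. The sites reachable from $o$ form a monoid $H$, and \eqref{eq:CA} says that $\Lambda=H^{-1}H$. So $H$ is infinite, as required.

By \eqref{eq:CA} and induction, all the sites of $F$ can be reached from a single site. After translating $F$, we may take this site to be $o$. There is then a finite set $K\supseteq F\cup\{o\}$ such that, with some probability $q>0$, every point of $F\times\{1\}$ is reached from $(o,0)$ by a path inside $K$. Any set of $n$ sites contains at least $n/|K|^2$ sites $i$ for which the sets $iK$ are pairwise disjoint, and the corresponding translated events are independent. For $u\geq1$, the probability in the lemma is therefore at most
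\[
\E\Bigl[(1-q)^{N^A_{u-1}/|K|^2};\,N^A_{u-1}>0\Bigr],
\]
which tends to zero by bounded convergence.
\end{proof}

\section{The size of a surviving process}\label{sec:KS}

We now prove Theorems \ref{thm:KS} and \ref{thm:tight}. Both apply Lemma \ref{lem:var} at times when $I(t)$ is at most a constant multiple of $m(t)$.

\begin{proof}[Proof of Theorem \ref{thm:KS}]
Comparing with the process without recoveries shows that the expectation of $\sup_{0\leq s\leq1}N^A_{n+s}$ is at most $e^{|a|}|A|\,m(n)$. Markov's inequality and the Borel--Cantelli lemma then give $\limsup\frac1t\log N^A_t\leq r$ almost surely. It remains to prove that $\inf_te^{-rt}N^A_t>0$ on $S_A$. This is trivial if $r=0$, so we assume that $r>0$.

Let $h(t)=e^{-rt}m(t)$, which is continuous and is at least $1$ by \eqref{eq:r}. There exist $\lambda\geq1$ and arbitrarily large $t$ such that $h(s)\leq\lambda h(t)$ for all $s\leq t$. Indeed, if $h$ is bounded we may take $\lambda=\sup h$, and otherwise we may take $\lambda=1$ and let $t$ be a running maximum of $h$. For such $t$,
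\begin{equation}\label{eq:record}
m(t-s)\leq\lambda e^{-rs}m(t)\qquad\text{for all }0\leq s\leq t.
\end{equation}
Hence $I(t)\leq\lambda m(t)/r$, and Lemma \ref{lem:var} gives $\E N_t^2\leq Cm(t)^2$ with $C=1+\lambda(|a|+\delta)/r$.

Let $R=\inf\{s\geq0:N_s\leq e^{rs}/(2\lambda)\}$. By right-continuity, $N_R\leq e^{rR}/(2\lambda)$ when $R<\infty$. The strong Markov property, the bound $m(s,B)\leq|B|m(s)$, and \eqref{eq:record} yield
\[
\E[N_t;\,R\leq t]\leq\E[N_R\,m(t-R);\,R\leq t]\leq\tfrac12m(t).
\]
By Cauchy--Schwarz, $\P(R>t)\geq1/(4C)$. Since $t$ can be arbitrarily large, $\P(R=\infty)\geq1/(4C)$.

Now let $E$ be the event that $\liminf_te^{-rt}N^A_t>0$. If $\eta^A_u$ is nonempty, we may apply what we have just proved to the descendants of one of its sites. This gives $\P(E\mid\cF_u)\geq1/(4C)$ on $\{\eta^A_u\neq\emptyset\}$. L\'evy's zero-one law implies that $E$ holds almost surely on $S_A$. As $N^A_t\geq1$ for all $t$ on $S_A$, the infimum is positive as well.
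\end{proof}

\subsection{Nonamenable groups}

Nonamenability enters through the following observation.

\begin{lemma}\label{lem:expand}
If $\Lambda$ is nonamenable, then for each $L<\infty$ there is a finite set $F$ such that $m(t,F)\geq L\,m(t)$ for every $t\geq0$.
\end{lemma}

\begin{proof}
By F{\o}lner's criterion, there exist a finite set $K$ and $\eps>0$ such that $|KB|\geq(1+\eps)|B|$ for every finite $B$. A suitable power $F=K^n$ then satisfies $|FB|\geq L|B|$ for every finite $B$. Let $D=D_{o,t}$. Since $D_{y,t}$ has the law of $yD$, equation \eqref{eq:cover} reads
\[
m(t,F)=\sum_y\P(y\in FD^{-1})=\E|FD^{-1}|.
\]
In particular $m(t)=\E|D^{-1}|<\infty$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Apply Lemma \ref{lem:expand} with $L=4/\theta$. By Lemma \ref{lem:translate}, there is $v>0$ such that $\eta_v$ contains a translate of the resulting set with probability at least $\theta/2$. The Markov property gives $m(t+v)\geq2m(t)$ for every $t\geq0$. (In particular, $r>0$.) Together with \eqref{eq:basic}, this shows that $m(t-s)\leq e^{\delta v}2^{-\lfloor s/v\rfloor}m(t)$ for $s\leq t$. Thus $I(t)/m(t)$ is bounded, and by Lemma \ref{lem:var} there is a constant $C$ such that
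\[
\Var N^F_t\leq C\,m(t,F)\,m(t)\qquad\text{for all finite $F$ and all $t\geq0$.}
\]
Taking $F=\{o\}$ proves the second moment bound.

Fix $\eps>0$. Using Lemma \ref{lem:expand} with a large $L$ and Chebyshev's inequality, choose $F$ such that
\[
\P\bigl(N^F_t<\tfrac12m(t,F)\bigr)\leq\eps\theta/4\qquad\text{for all }t\geq0.
\]
Choose $u$ such that the probability in Lemma \ref{lem:translate}, with $A=\{o\}$, is at most $\eps\theta/4$. For $t\geq u$ we have $m(t-u,F)\geq m(t-u)\geq e^{-|a|u}m(t)$, so the Markov property at time $u$ gives
\[
\P\bigl(S\cap\{N_t<\tfrac12e^{-|a|u}m(t)\}\bigr)\leq\eps\theta/2.
\]
For $t<u$ this event is empty, since $N_t\geq1\geq e^{-|a|u}m(t)$ on $S$. Finally, Markov's inequality gives $\P(N_t>2m(t)/(\eps\theta))\leq\eps\theta/2$.
\end{proof}

\section{Zero growth and coalescence}\label{sec:coal}

Throughout this section we assume that \eqref{eq:CA} holds and that the process survives. For finite sets $A\subseteq B$ and $\eps>0$, define
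\[
f^\eps_{A,B}(t)=\P\bigl(N^B_t\geq(1+\eps)N^A_t>0\bigr).
\]
This is the probability that $A$ is still alive at time $t$, and that the extra sources in $B$ account for a macroscopic number of additional infected sites. Theorem \ref{thm:main} reduces to the following two statements.

\begin{prop}\label{prop:zero}
If $r=0$, then $f^\eps_{A,B}$ tends to zero in density for all finite $A\subseteq B$ and $\eps>0$.
\end{prop}

\begin{prop}\label{prop:positive}
If $r>0$, then there exist finite sets $A\subseteq B$ for which $f^1_{A,B}$ does not tend to zero in density.
\end{prop}

\subsection{Deduction of Theorem \ref{thm:main} and Corollary \ref{cor:unique}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $r=0$. There are countably many functions $f^{1/k}_{A,B}$. Applying the Koopman--von Neumann lemma to a linear combination of them with positive summable coefficients, we obtain a single set $\cT$ of density one along which they all tend to zero. Along $\cT$, both $N^A_t/N^{A\cup B}_t$ and $N^B_t/N^{A\cup B}_t$ therefore tend to $1$ in probability given $S_A\cap S_B$. Since $|\eta^A_t\cap\eta^B_t|=N^A_t+N^B_t-N^{A\cup B}_t$, this proves (ii).

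Conversely, suppose that (ii) holds and let $A\subseteq B$ be finite and nonempty. Then $N^A_t/N^B_t\to1$ in probability along $\cT$ given $S_A$. Also $\P(\{N^A_t>0\}\setminus S_A)\to0$. So $f^1_{A,B}$ tends to zero in density, and Proposition \ref{prop:positive} shows that $r=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
If the process does not survive, there are almost surely no percolating points. Otherwise, note that a percolating point has a percolating descendant at every later integer time. By countability and time homogeneity, it suffices to consider fixed points $(x_1,0),\dots,(x_k,0)$ on the event $S^*$ that they all percolate.

Let $A=\{x_1,\dots,x_k\}$ and $X_t=\bigcap_i\eta^{\{x_i\}}_t$. By Theorem \ref{thm:main}, each ratio $N^{\{x_i\}}_t/N^A_t$ tends to $1$ in probability on $S^*$ along $\cT$. Hence there are deterministic times $t_n\to\infty$ such that, almost surely on $S^*$, the set $X_{t_n}$ is nonempty for all large $n$. Let $H$ be the event that $(y,t_n)$ percolates for some $n$ and some $y\in X_{t_n}$. Then $\P(H\mid\cF_{t_n})\geq\theta$ on $\{X_{t_n}\neq\emptyset\}$, and L\'evy's zero-one law shows that $H$ holds almost surely on $S^*$.
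\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}

Suppose that coalescence fails. We will use it to build a long chain of nested initial sets, many links of which contribute a large number of new sites. The next lemma shows that such contributions can only occur together if each of them is very likely. It is an instance of the principle behind the van den Berg--Kesten inequality \cite{BK}, and has a direct proof.

\begin{lemma}\label{lem:BK}
Let $C_0\subseteq C_1\subseteq\dots\subseteq C_\ell$ be finite sets, let $t\geq0$, and let $n,K\geq1$ be integers. The probability that there exist indices $i_0<i_1<\dots<i_K$ with
\[
N^{C_{i_k}}_t-N^{C_{i_{k-1}}}_t\geq n\qquad\text{for every }1\leq k\leq K
\]
is at most $\P(N^{C_\ell}_t\geq n)^K$.
\end{lemma}

\begin{proof}
Write $\pi=\P(N^{C_\ell}_t\geq n)$. Fix $j$ and let $\xi_s=\eta^{C_\ell}_s\setminus\eta^{C_j}_s$. The Markov chain $(\eta^{C_0},\dots,\eta^{C_j},\xi)$ can be built from two independent graphical constructions $\omega$ and $\omega'$, as follows. Sites currently in $\eta^{C_j}$ take their recovery marks and outgoing arrows from $\omega$, while sites currently in $\xi$ take them from $\omega'$. A site leaves $\xi$ when it recovers or enters $\eta^{C_j}$, and arrows from $\xi$ into $\eta^{C_j}$ have no effect. This gives the correct jump rates. In this construction $\eta^{C_0},\dots,\eta^{C_j}$ are functions of $\omega$, and $\xi$ is contained in the contact process started from $C_\ell$ and driven by $\omega'$. Hence
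\begin{equation}\label{eq:dom}
\P\bigl(N^{C_\ell}_t-N^{C_j}_t\geq n\bigm|\eta^{C_0},\dots,\eta^{C_j}\bigr)\leq\pi.
\end{equation}

Set $J_0=0$, and let $J_{k+1}$ be the least $j>J_k$ such that $N^{C_j}_t-N^{C_{J_k}}_t\geq n$. We put $J_{k+1}=\infty$ if $J_k=\infty$ or if there is no such $j$. The event $\{J_k=j\}$ is determined by $\eta^{C_0},\dots,\eta^{C_j}$, so \eqref{eq:dom} gives $\P(J_{k+1}<\infty)\leq\pi\,\P(J_k<\infty)$. On the event in the lemma, induction shows that $J_k\leq i_k$ for every $k$. That event therefore has probability at most $\P(J_K<\infty)\leq\pi^K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
We prove the contrapositive. Suppose that there exist $\eps>0$, a pair of nested finite sets, and times $T_n\to\infty$ such that the averages of the corresponding function $f^\eps_{A,B}$ over $[0,T_n]$ are bounded away from zero. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers, and put
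\[
\langle f\rangle=\lim_{\mathcal U}\frac1{T_n}\int_0^{T_n}f(t)\dd t
\]
for bounded measurable $f$. This functional is linear, positive and invariant under time shifts. Define
\[
g(A,B)=\langle f^\eps_{A,B}\rangle,\qquad g^*=\sup_{A\subseteq B}g(A,B)\in(0,1],\qquad w(A,B)=1-\frac{g(A,B)}{g^*}\in[0,1].
\]
The function $w$ is translation invariant and has infimum zero. By the Markov property, $f^\eps_{A,B}(\,\cdot+u)$ is a countable convex combination of functions $f^\eps_{A',B'}$, weighted by the law of $(\eta^A_u,\eta^B_u)$. This series converges uniformly, so it commutes with $\langle\cdot\rangle$, and we obtain
\begin{equation}\label{eq:harm}
w(A,B)=\E\,w(\eta^A_u,\eta^B_u)\qquad\text{for every }u\geq0.
\end{equation}
Since $w(\emptyset,B)=1$, letting $u\to\infty$ gives
\begin{equation}\label{eq:wtheta}
\theta(A)\geq1-w(A,B).
\end{equation}

\medskip
\noindent\emph{Step 1: Long chains.} We claim that for every $M\geq1$ and $\kappa\in(0,1)$ there are finite sets
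\begin{equation}\label{eq:chain}
A_1\subseteq B_1\subseteq A_2\subseteq B_2\subseteq\dots\subseteq A_M\subseteq B_M\qquad\text{with}\qquad\sum_{i=1}^Mw(A_i,B_i)\leq\kappa.
\end{equation}
For $M=1$ this holds because $\inf w=0$. For the induction step, take a chain of $M$ pairs whose sum is at most $\kappa/8$, and a pair $A\subseteq B$ with $w(A,B)\leq\kappa/2$. By \eqref{eq:wtheta} we have $\theta(A_1)\geq7/8$. So Lemma \ref{lem:translate} provides $u$ such that $\eta^{A_1}_u$ contains a translate of $B$ with probability greater than $1/2$. By \eqref{eq:harm} and Markov's inequality,
\[
\sum_{i=1}^Mw(\eta^{A_i}_u,\eta^{B_i}_u)\leq\kappa/2
\]
with probability at least $3/4$. Pick an outcome in which both events occur, with $xB\subseteq\eta^{A_1}_u$. The pairs $(\eta^{A_i}_u,\eta^{B_i}_u)$ are still nested, and placing $(xA,xB)$ in front of them gives the required chain of $M+1$ pairs.

\medskip
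\noindent\emph{Step 2: Many links contribute at a positive proportion of times.} Let $p=g^*/4$. Choose positive integers $K$, $J$ and $M$, in this order, so that
\[
(p/2)^{1/K}\geq1-p/8,\qquad\eps(1+\eps)^J\geq2,\qquad pM\geq J+K.
\]
Take a chain \eqref{eq:chain} with $\kappa=p/4$, and write $F=A_1$ and $F'=B_M$. By \eqref{eq:wtheta}, $\theta(F)\geq1-p/4$. Let $Z_t$ be the number of indices $i$ such that $N^{B_i}_t\geq(1+\eps)N^{A_i}_t>0$. Then
\[
\langle\E Z_t\rangle=\sum_{i=1}^Mg(A_i,B_i)\geq4p(M-\kappa)\geq3pM.
\]
Since $Z_t\leq M$, we have $\E Z_t\leq pM+M\,\P(Z_t\geq pM)$, and so $\langle\P(Z_t\geq pM)\rangle\geq2p$. The set
\[
\cG=\{t\geq0:\P(Z_t\geq pM)\geq p\}
\]
therefore satisfies $\langle\one_\cG\rangle\geq p$.

\medskip
\noindent\emph{Step 3: A quantile doubles.} Let $\varphi(t)$ be the largest integer $n$ such that $\P(N^F_t\geq n)\geq1-p/2$. Since $\theta(F)\geq1-p/4$, we have $1\leq\varphi(t)<\infty$.

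Let $t\in\cG$. With probability at least $p/2$, both $Z_t\geq pM$ and $N^F_t\geq\varphi(t)$. On this event, let $i(1)<i(2)<\cdots$ be the indices counted by $Z_t$, of which there are at least $J+K$. The sets are nested, so $N^{A_{i(k)}}_t\geq(1+\eps)^{k-1}\varphi(t)$. It follows that
\[
N^{B_{i(k)}}_t-N^{A_{i(k)}}_t\geq\eps(1+\eps)^{k-1}\varphi(t)\geq2\varphi(t)\qquad\text{for }J<k\leq J+K.
\]
Thus the event of Lemma \ref{lem:BK} occurs for the chain \eqref{eq:chain} with $n=2\varphi(t)$, as witnessed by the sets $A_{i(J+1)},B_{i(J+1)},B_{i(J+2)},\dots,B_{i(J+K)}$. We conclude that
\begin{equation}\label{eq:boost}
\P\bigl(N^{F'}_t\geq2\varphi(t)\bigr)\geq(p/2)^{1/K}\geq1-p/8\qquad\text{for every }t\in\cG.
\end{equation}
By Lemma \ref{lem:translate}, there is $u_0>0$ such that for every $u\geq u_0$, the set $\eta^F_u$ contains a translate of $F'$ with probability at least $1-3p/8$. The Markov property at time $u$ and \eqref{eq:boost} then give $\P(N^F_{t+u}\geq2\varphi(t))\geq1-p/2$. In other words,
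\begin{equation}\label{eq:double}
\varphi(t+u)\geq2\varphi(t)\qquad\text{for all }t\in\cG\text{ and }u\geq u_0.
\end{equation}

Since $\langle\one_\cG\rangle\geq p$, there are arbitrarily large $T$ for which $\cG\cap[0,T]$ has measure at least $pT/2$. A maximal $u_0$-separated subset of $\cG\cap[0,T]$ then has at least $pT/(4u_0)$ points. Applying \eqref{eq:double} successively at these points, we obtain
\[
|F|\,m(T+u_0)\geq\E N^F_{T+u_0}\geq\tfrac12\varphi(T+u_0)\geq\tfrac12\,2^{pT/(4u_0)}.
\]
Hence $r\geq p\log2/(4u_0)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:positive}}

If coalescence holds, then the process at time $t$ is hardly larger than the part descended from a bounded set at a fixed time $s$. When $r>0$, that part is too small to account for $m(t)$.

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Let $\cH=\{t\geq1:I(t)\leq2m(t)/r\}$. By \eqref{eq:basic} we have $m(t)\leq e^{|a|}I(t)$ for $t\geq1$, so that
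\[
\log I(T)-\log I(1)=\int_1^T\frac{m(t)}{I(t)}\dd t\leq\frac{rT}2+e^{|a|}\operatorname{Leb}(\cH\cap[1,T]).
\]
The left side is $rT+o(T)$, and so $\cH$ has positive lower density. By Lemma \ref{lem:var} and the Paley--Zygmund inequality, there exists $c>0$ such that
\begin{equation}\label{eq:PZ}
\P\bigl(N_t\geq m(t)/2\bigr)\geq4c\qquad\text{for every }t\in\cH.
\end{equation}

Use \eqref{eq:sup} to choose a finite set $F$ with $\theta(F)\geq1-c$. Use Lemma \ref{lem:translate} to choose an integer $s_0\geq1$ such that, for all $s\geq s_0$, the probability that $\eta_s$ is nonempty and contains no translate of $F$ is at most $c$. For each finite set $C$ containing a translate of $F$, fix one such translate $F(C)$, and put
\[
e_s(u)=\sum_C\P(\eta_s=C)\,f^1_{F(C),C}(u),
\]
where the sum runs over these sets $C$. If $N^C_u\geq m(t)/2$, then either $N^{F(C)}_u=0$, or $N^C_u\geq2N^{F(C)}_u>0$, or $N^{F(C)}_u\geq m(t)/4$. For $s_0\leq s\leq t$, the Markov property at time $s$ and Markov's inequality therefore give
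\begin{equation}\label{eq:split}
\P\bigl(N_t\geq m(t)/2\bigr)\leq2c+e_s(t-s)+\frac{4|F|\,m(t-s)}{m(t)}.
\end{equation}

By \eqref{eq:basic}, the sum of $m(t-s)$ over integers $1\leq s\leq t$ is at most $e^\delta I(t)$, which is at most $2e^\delta m(t)/r$ for $t\in\cH$. Choose an integer $\ell\geq8|F|e^\delta/(rc)$. Averaging \eqref{eq:split} over the integers $s_0\leq s<s_0+\ell$ and comparing with \eqref{eq:PZ}, we find that
\[
\frac1\ell\sum_{s=s_0}^{s_0+\ell-1}e_s(t-s)\geq c\qquad\text{for all }t\in\cH\text{ with }t\geq s_0+\ell.
\]
So some $e_s$ does not tend to zero in density. By dominated convergence, the same is true of some $f^1_{F(C),C}$.
\end{proof}

\section{Strict monotonicity of the growth rate}\label{sec:strict}

This section is devoted to Theorem \ref{thm:strict}. We compare the numbers of two kinds of pivotals, an approach that is standard for the contact process; see for example \cite{AJ}. Positive growth forces linearly many arrows to be pivotal, and we show that a positive proportion of these are preceded by a pivotal time interval of fixed length.

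Fix $t>0$, and let $E_y$ be the event that $(o,0)\leadsto(y,t)$. On $E_y$, call an arrow \textbf{pivotal} for $y$ if deleting it destroys $E_y$, and call a point $(i,u)$ with $0<u<t$ \textbf{pivotal} for $y$ if adding a recovery mark there destroys $E_y$. Let $n_y$ be the number of pivotal arrows and let $L_y\leq t$ be the total length of the set of pivotal points. Both are taken to be zero off $E_y$. Write $\Pi(t)=\sum_y\E L_y$.

\begin{lemma}\label{lem:piv}
Let $\kappa>0$, and put $z=e^{4|a|/\kappa}$ and $\gamma=1/(8z|a|)$. For every $\delta\geq0$ and $t>0$,
\[
t\,m'(t)\leq\gamma^{-1}\Pi(t)+\kappa t\,m(t)+3.
\]
\end{lemma}

\begin{proof}
Adding an arrow from $i$ to $j$ at time $u$ replaces $\eta_u$ by $\eta_u\cup\{j\}$ if $i\in\eta_u$, and has no effect otherwise. The Mecke equation \cite[Chapter 4]{LP} and Kolmogorov's equations therefore give
\begin{equation}\label{eq:russo}
\sum_y\E n_y=\int_0^t\E\,b_{t-u}(\eta_u)\dd u\geq\int_0^t\E\,Gm_{t-u}(\eta_u)\dd u=t\,m'(t).
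\end{equation}

Call an arrow leaving $i$ at time $u$ \emph{short} if $u<\gamma$ or if some arrow points into $i$ during $(u-\gamma,u)$. If a pivotal arrow is not short, then every path realizing $E_y$ stays at $i$ throughout $(u-\gamma,u)$, and so $\{i\}\times(u-\gamma,u)$ consists of pivotal points. These time intervals are disjoint for different arrows, since such a path follows all the pivotal arrows and makes no jump inside any of the intervals. Thus at most $L_y/\gamma$ pivotal arrows are not short.

By a \emph{route} we mean a finite, possibly empty, sequence of arrows at increasing times in $(0,t)$, in which the first leaves $o$ and each of the others leaves the site to which its predecessor points. Let $Y(\sigma)$ be the number of short arrows in the route $\sigma$. On $E_y$, all the pivotal arrows lie on some route ending at $y$, and routes ending at different sites are distinct. Since $Y\one(Y>\kappa t)\leq z^{-\kappa t}(2z)^Y$ for integers $Y\geq0$, we obtain
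\begin{equation}\label{eq:routes}
\sum_y\E n_y\leq\gamma^{-1}\Pi(t)+\kappa t\,m(t)+z^{-\kappa t}\,\E\sum_\sigma(2z)^{Y(\sigma)}.
\end{equation}

We evaluate the last expectation with the multivariate Mecke equation. It equals a sum over $n$ and over sites $i_1,\dots,i_n$, with weights $\prod_ka(i_{k-1},i_k)$ where $i_0=o$, of an integral over $0=u_0<u_1<\dots<u_n<t$. The integrand is the expectation of $(2z)^{Y(\sigma)}$ when the $n$ arrows of $\sigma$ are added to the Poisson process. If $u_k-u_{k-1}\geq\gamma$, then the $k$th added arrow is short only if one of the original arrows points into $i_{k-1}$ during $(u_k-\gamma,u_k)$. This has probability at most $|a|\gamma$, and these events involve disjoint time intervals for different such $k$. The integrand is therefore at most $\prod_k\psi(u_k-u_{k-1})$, where
\[
\psi(v)=2z\quad\text{for }v<\gamma,\qquad\psi(v)=1+2z|a|\gamma=\tfrac54\quad\text{for }v\geq\gamma.
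\]
Inserting the factor $e^{4|a|(t-u_n)}\geq1$, we get
\[
\E\sum_\sigma(2z)^{Y(\sigma)}\leq e^{4|a|t}\sum_{n\geq0}\left(|a|\int_0^\infty e^{-4|a|v}\psi(v)\dd v\right)^n\leq e^{4|a|t}\sum_{n\geq0}\left(\frac14+\frac5{16}\right)^n\leq3e^{4|a|t}.
\]
As $z^{-\kappa t}=e^{-4|a|t}$, the lemma follows from \eqref{eq:russo} and \eqref{eq:routes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
We indicate the recovery rate by a superscript. Raising it from $\delta$ to $\delta+\eps$ amounts to adding independent recovery marks at rate $\eps$, and $E_y$ is destroyed if one of them lands on a pivotal point. Hence
\[
m^\delta(t)-m^{\delta+\eps}(t)\geq\sum_y\E\bigl[1-e^{-\eps L_y}\bigr]\geq\eps e^{-\eps t}\,\Pi^\delta(t).
\]
So $-\partial_\delta\log m^\delta(t)\geq\Pi^\delta(t)/m^\delta(t)$ wherever this monotone function of $\delta$ is differentiable.

For $\delta\in[\delta_1,\delta_2]$ we have $m^\delta(t)\geq e^{\rho t}\geq1$ by \eqref{eq:r}. Apply Lemma \ref{lem:piv} with $\kappa=\rho/2$, divide by $t\,m^\delta(t)$, and integrate over $\delta$. This gives
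\[
\frac{\log m^{\delta_1}(t)-\log m^{\delta_2}(t)}t\geq\gamma\int_{\delta_1}^{\delta_2}\left(\partial_t\log m^\delta(t)-\frac\rho2-\frac3t\right)\dd\delta.
\]
Now average over $t\in[1,T]$ and let $T\to\infty$. The left side converges to $r(\delta_1)-r(\delta_2)$. Since $\log m^\delta(T)\geq\rho T$ and $\log m^\delta(1)\leq|a|$, the limit inferior of the right side is at least $\gamma\rho(\delta_2-\delta_1)/2$. The theorem follows because $\gamma=e^{-8|a|/\rho}/(8|a|)$.
\end{proof}

\section{Open problems}

Our results leave open how far the modes of convergence can be improved.

\begin{question}
Is the exceptional set of times in Theorem \ref{thm:main} necessary? When $r=0$, does the overlap in (ii) tend to $1$ \emph{almost surely} along a set of times of density one?
\end{question}

\begin{question}
In the setting of Theorem \ref{thm:tight}, is $N_t/m(t)$ almost surely bounded away from zero and infinity on the event of survival? The analogous question for Bernoulli percolation is raised in \cite{Hutchcroft}.
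\end{question}

\begin{question}
Can the constant in Theorem \ref{thm:strict} be replaced by a universal multiple of $\rho/|a|$?
\end{question}

\end{document}
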